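# A short proof of Hesselholt's theorem on the K-theory tower of truncated polynomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a regular noetherian $\mathbb F_p$-algebra. Hesselholt described the maps $K_*(A[x]/(x^m),(x))\to K_*(A[x]/(x^n),(x))$ in terms of big de Rham–Witt forms. We give a short proof, which also reproves the underlying exact sequence of Hesselholt and Madsen. We replace their representation spheres by quotients of a simplex, for which the tower commutes strictly. Compatibility with Frobenius then determines the transition maps.

## 1. The theorem

Fix a prime $p$. The letter $j$ always denotes a positive integer prime to $p$. Put
$$\ell_j(N)=\#\{s\ge0: p^sj\le N\}.$$
For an $\mathbb F_p$-algebra $A$, let $W_s\Omega$ be its $p$-typical de Rham–Witt complex of length $s$, with $W_0\Omega=0$. The big complex decomposes as
$$\mathbb W_N\Omega=\prod_j W_{\ell_j(N)}\Omega$$
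by [HM3, Cor. 1.2.6]. Restriction and the action of $\mathbb W(\mathbb F_p)=\prod_j\mathbb Z_p$ are factorwise. If $m=p^vm'$ with $p\nmid m'$, then $V_m$ maps the factor $j$ to the factor $m'j$ by $m'V^v$. We write $W\Omega=\lim_sW_s\Omega$ and $\mathbb W\Omega=\prod_jW\Omega$.

For $m>n\ge1$ and $i\ge0$, define $\alpha(m,n,i)=(p^{\nu_j})_j\in\mathbb W(\mathbb F_p)$ by
$$\nu_j=\#\{(h,s): 0\le h<i,\ s\ge0,\ n(h+1)<p^sj\le m(h+1)\}.\tag{1}$$
Thus $\nu_j=\sum_{0\le h<i}\big(\ell_j(m(h+1))-\ell_j(n(h+1))\big)$. In the language of divisors,
$$\operatorname{div}\alpha(m,n,i)=\sum_{0\le h<i}\big(\operatorname{div}\mathbb W_{m(h+1)}(\mathbb F_p)-\operatorname{div}\mathbb W_{n(h+1)}(\mathbb F_p)\big).$$

**Theorem.** *Let $A$ be a regular noetherian $\mathbb F_p$-algebra. For each $m\ge1$ there is a long exact sequence, natural in $A$,*
$$\cdots\to\bigoplus_{i\ge0}\mathbb W_{i+1}\Omega_A^{q-2i}\xrightarrow{V_m}\bigoplus_{i\ge0}\mathbb W_{m(i+1)}\Omega_A^{q-2i}\xrightarrow{\varepsilon}K_{q+1}(A[x]/(x^m),(x))\xrightarrow{\partial}\cdots.$$
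*For all $m>n\ge1$, the projection $f\colon A[x]/(x^m)\to A[x]/(x^n)$ induces a map from the $m$th sequence to the $n$th. It is zero on the left terms, $\alpha(m,n,i)\cdot\operatorname{res}$ on the $i$th summand of the middle terms, and $f_*$ on the right terms.*

### Previous work

The sequence is due to Hesselholt and Madsen [HM2, HM3], and the description of $f_*$ is Hesselholt's Theorem A in [H2]. His proof, the only one I know for general $A$, has three stages:

1. It uses the description of the cyclic bar construction by representation spheres, proved in [HM2] with cyclic polytopes. It then compares these descriptions for $m$ and $n$ by equivariant homotopies in four cases.
2. It uses the computation of representation-graded TR for $\mathbb F_p$ and for smooth algebras.
3. It computes the maps induced by inclusions of representation spheres, using exact sequences involving Connes' operator.

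Simpler proofs are known in special cases. Speirs [Sp] computed the groups for perfect fields by the methods of Nikolaus and Scholze. Sulyma [Su1] computed the groups and the maps for perfect $\mathbb F_p$-algebras by syntomic cohomology. In those cases there are no forms of positive degree and $\partial=0$. Riggenbach [R] computed the groups for perfectoid rings. Sulyma's recent paper [Su2] treats representation-graded TR of smooth algebras, but takes the fibre sequence from [HM2] and defers the transition maps to a companion paper.

### What is new

The proof below covers all $A$ and uses none of the three stages. It assumes no computation of the K-theory, Hochschild homology or syntomic cohomology of truncated polynomial algebras. There are two new points.

- Between the spaces $X_{m+1}$ and $X_m$ that govern consecutive truncations, we insert explicit homology spheres $L_m$. The quotient maps $X_{m+1}\to L_m\to X_m$ give the map of sequences and show at once that its left component is zero.
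- A two-term Frobenius recursion determines the map induced by $L_m\to L_n$. This gives (1) without computing an Euler class.

We also obtain a small refinement. In [H2], $\alpha$ is specified up to a unit and the identifications depend on the pair $(m,n)$. Here one choice serves the whole tower.

Several ideas are borrowed. The use of $\mathbb Z\to\mathrm{THH}(\mathbb F_p)$ and of induction along Frobenius follows [Sp], and the kernel computation in Proposition 4 follows [Sp, Su1]. The functor $\Phi$ below is a case of TR of a polygonic spectrum [KMN]. The spaces $X_m$ come from [HM1, HM2]. Their homology is computed combinatorially in [An] and, in another guise, in [AAFPP], which also uses the cycle we call $\beta^{[d]}$.

## 2. Quotients of a simplex

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $C_r$ be its subgroup of order $r$. Multiplication by $p$ identifies $\mathbb T/C_p$ with $\mathbb T$, and $C_{pr}/C_p$ with $C_r$.

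A **family** $X$ consists of finite pointed $C_r$-CW complexes $X(r)$, for $r\ge1$, and equivariant identifications $X(r)=X(pr)^{C_p}$. It is **spherical of slope $m$** if the reduced integral homology of each $X(r)$ is a single $\mathbb Z$, with trivial action, in degree $2d(r)$, where
$$d(r)=\lfloor (r-1)/m\rfloor.$$

Let $\Delta(r)$ be the simplex of $r$-periodic sequences $(\xi_a)_{a\in\mathbb Z}$ of nonnegative reals with mean $1$. The generator $1/r$ of $C_r$ acts by the shift $(\tau\xi)_a=\xi_{a-1}$, so $\Delta(r)=\Delta(pr)^{C_p}$. Open faces are indexed by their supports, the nonempty $r$-periodic sets $S\subset\mathbb Z$. A **gap** of $S$ is an interval $[a,a']$ between consecutive elements, and its length is $a'-a$.

For $m\ge2$, define the following collections of periodic sets:

- $\mathcal X_m$ consists of the sets whose gaps all have length less than $m$.
- $\mathcal Z_c$, for $c\in\mathbb Z/m$, consists of the sets that contain $c+m\mathbb Z$ and have a gap of length $m$.
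- $\mathcal L_m=\mathcal X_m\cup\bigcup_c\mathcal Z_c$.

Both $\mathcal X_m$ and $\mathcal L_m$ are closed under enlarging $S$. Collapsing all other faces of $\Delta(r)$ to a base point defines families $X_m$ and $L_m$. (Collapsing the empty set adds a base point.)

If $S\in\mathcal Z_c$, every gap of length $m$ has its endpoints in $c+m\mathbb Z$. Hence $S$ determines $c$, every period of $S$ is divisible by $m$, and any subset of $S$ lying in $\mathcal L_m$ lies in $\mathcal Z_c$. So the faces in $\mathcal Z_c$ form a pointed subcomplex $Z_c(r)\subset L_m(r)$, which is a point unless $m\mid r$. Put $Y_m(r)=\bigvee_cZ_c(r)$.

For $m>n\ge2$ we have $\mathcal L_n\subset\mathcal X_m$. The quotient maps therefore give a strictly commutative diagram of cofibre sequences of families, with constant left map:
$$\begin{array}{ccccc}
Y_m&\longrightarrow&L_m&\longrightarrow&X_m\\
\downarrow{\scriptstyle *}&&\downarrow&&\downarrow\\
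Y_n&\longrightarrow&L_n&\longrightarrow&X_n.
\end{array}\tag{2}$$

**Lemma 1.**

(a) *$L_m$ is spherical of slope $m$.*

(b) *If $m\mid r$, then $Z_c(r)\to L_m(r)$ is a homology isomorphism.*

(c) *If $\lfloor (r-1)/m\rfloor=\lfloor (r-1)/n\rfloor$, then $L_m(r)\to L_n(r)$ is a homology isomorphism.*

*Proof.* **Words.** Let $D_w$ be the complex spanned in degree $k$ by the words $(a_1,\dots,a_k)$ with $1\le a_h<m$ and sum $w$. Its differential is the alternating sum of the ways of adding two neighbouring entries, dropping words with an entry $\ge m$. Thus $D_w=0$ for $w<0$, and each of $D_0$, $D_1$ is spanned by one word.

For $w\ge2$, the words beginning with $(1,m-1)$ span a subcomplex isomorphic to $D_{w-m}[2]$. The quotient is acyclic, being the cone of the isomorphism $(1,a,\dots)\mapsto(a+1,\dots)$. By induction, the homology of $D_w$ is

- $\mathbb Z$, generated by the repeated word $(1,m-1)^k$, if $w=km\ge0$;
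- $\mathbb Z$, generated by $(1,m-1)^k(1)$, if $w=km+1\ge1$;
- zero otherwise.

By reversal, $(m-1,1)^k$ is also a generator in the first case.

**The homology of $L_m(r)$.** Write $r=md+b$ with $1\le b\le m$. Describe a face by its gap $J\supset[0,1]$ and the word of the lengths of the remaining gaps in one period.

In the reduced chain complex of $L_m(r)$, the faces whose word contains $m$ span a subcomplex. It is the direct sum of its parts in the $\mathcal Z_c$. Choose the representative $c\le0<c+m$. The part in $\mathcal Z_c$ is closed under adding and removing the vertex $c+1$, so it is a cone and is acyclic. Let $Q$ be the quotient by this acyclic subcomplex.

Removing a vertex either preserves or enlarges $J$, so we may filter $Q$ by the length of $J$. In the associated graded complex, each $J$ of length $a<m$ contributes $D_{r-a}$. If $b=m$, each $J$ of length $m$ contributes $D_m^{\otimes d}$. The homology of the associated graded complex therefore has the following basis:

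- a class $v_J$ of degree $2d$ for each of the $b$ intervals $J\supset[0,1]$ of length $b$, represented up to sign by either $(1,m-1)^d$ or $(m-1,1)^d$;
- a class of degree $2d+1$ for each of the $b-1$ intervals $J\supset[0,1]$ of length $b-1$, represented by $(1,m-1)^d(1)$.

The boundary of a class of the second kind comes from removing the endpoints of $J$. It equals $\pm v_{J'}\pm v_{J''}$, where $J'$ and $J''$ extend $J$ by one step to the left and to the right. Up to signs, this is the chain complex of a path with $b$ vertices. Hence $Q$ has homology $\mathbb Z$ in degree $2d$, and any cycle with leading term $\pm v_J$ generates it.

If $b=m$, the chain complex of $Z_c(r)$ modulo its acyclic part is the piece with $J=[c,c+m]$. This proves (b).

**A generator independent of $m$.** Identify the augmented chain complex of $\Delta(r)$ with the exterior algebra on classes $e_a$, $a\in\mathbb Z/r$, with $\partial e_a=1$. The element $\beta=\sum_ae_ae_{a+1}$ is a cycle. So is $\beta^{[d]}=\beta^d/d!$, the sum of all products of $d$ disjoint adjacent pairs. Put $z=e_0\beta^{[d]}$, so that $\partial z=\beta^{[d]}$.

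For $d\ge1$, a union of $d$ such pairs is not in $\mathcal X_m$, since the $d$ gaps between the pairs have total length $r-d>(m-1)d$. It is not in $\mathcal Z_c$, since it cannot contain $d+1$ pairwise nonadjacent vertices. Hence $z$ is a cycle of $L_m(r)$. This also holds for $d=0$.

The faces of $z$ are those with $J=[0,g_0]$ and word $(1,g_1,\dots,1,g_d)$, each with coefficient $\pm1$. A face that survives in $Q$ has $g_1,\dots,g_d\le m-1$. Thus $g_0\ge b$, with equality exactly for the word $(1,m-1)^d$. So $z$ has leading term $\pm v_{[0,b]}$ and generates the homology.

Since $z$ depends only on $r$ and $d$, this proves (c). Finally, $\tau z-z=\partial(e_0e_1\beta^{[d]})$, so the action on homology is trivial. This proves (a). ∎

## 3. From K-theory to families

Until the last step of the proof, $A$ is smooth over $\mathbb F_p$. Put $T=\mathrm{THH}(A)$ and $T_0=\mathrm{THH}(\mathbb F_p)$, and let $\varphi\colon T\to T^{tC_p}$ be the cyclotomic Frobenius. The symbol $\doteq$ means equality up to a factor in $\mathbb Z_p^\times$. We use four standard results.

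**(I)** Relative K-theory of a nilpotent ideal agrees with relative TC [M, DGM]. For a connective $p$-local cyclotomic spectrum $N$,
$$\mathrm{TC}(N)=\operatorname{fib}\big(\varphi-\mathrm{can}\colon N^{h\mathbb T}\to(N^{tC_p})^{h\mathbb T}\big)$$
by [NS, §II.4].

**(II)** For a pointed monoid $\Pi$ with cyclic bar construction $B$, the pointed monoid algebra has $\mathrm{THH}(A(\Pi))\simeq T\otimes B$. Its Frobenius is induced by that of $T$ and the standard homeomorphism $B\cong B^{C_p}$. See [HM1, Thm. 7.1] and [NS, §IV.3].

**(III)** There is a $\mathbb T$-equivariant $E_\infty$-map $\mathbb Z\to T_0$, with trivial action on $\mathbb Z$. Moreover,
$$\pi_*T_0^{h\mathbb T}=\mathbb Z_p[\sigma,t]/(\sigma t-p),\qquad \pi_*(T_0^{tC_p})^{h\mathbb T}=\mathbb Z_p[t^{\pm1}],$$
where $|\sigma|=2$ and $|t|=-2$, and
$$\mathrm{can}(t)=t,\quad \mathrm{can}(\sigma)=pt^{-1},\quad \varphi(\sigma)\doteq t^{-1},\quad\varphi(t)\doteq pt.$$
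See [NS, §IV.4]. We also write $\sigma$ and $t$ for the images of these classes.

**(IV)** The ring spectra $\mathrm{TR}^s=\mathrm{TR}^s(A;p)$ come with ring maps $\Gamma\colon\mathrm{TR}^{s+1}\to T^{hC_{p^s}}$ that take $V$ to the transfer. For $s=0$, $\Gamma$ is the identity of $T$. For $s\ge1$ there is a cartesian square ([HM1], [NS, §II.4])
$$\begin{array}{ccc}
\mathrm{TR}^{s+1}&\xrightarrow{\ R\ }&\mathrm{TR}^s\\
\downarrow{\scriptstyle\Gamma}&&\downarrow{\scriptstyle\varphi\Gamma}\\
T^{hC_{p^s}}&\xrightarrow{\mathrm{can}}&(T^{tC_p})^{hC_{p^{s-1}}}.
\end{array}$$
There are natural ring maps $W_s\Omega\to\pi_*\mathrm{TR}^s$ commuting with $R$ and $V$, and $\pi_*\mathrm{TR}^s=W_s\Omega[\sigma_s]$ for any generator $\sigma_s$ of $\pi_2\mathrm{TR}^s(\mathbb F_p;p)$ [H1, Thm. B]. The fibre of $\varphi\colon T\to T^{tC_p}$ has no homotopy above degree $\dim A-3$ [BMS, Cor. 8.18].

Let $X$ be a family. The Tate construction is exact and kills free cells, so
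$$T^{tC_p}\otimes X(r)\xrightarrow{\ \simeq\ }(T\otimes X(pr))^{tC_p}.\tag{3}$$
Put
$$E(r)=(T\otimes X(r))^{hC_r},\qquad \hat E(r)=(T^{tC_p}\otimes X(r))^{hC_r}.$$
We have maps $\varphi\colon E(r)\to\hat E(r)$ and, by (3), $\mathrm{can}\colon E(pr)\to\hat E(r)$. Define
$$\Phi(X)=\operatorname{fib}\Big(\varphi-\mathrm{can}\colon\prod_rE(r)\to\prod_r\hat E(r)\Big).$$
This is natural in $A$ and takes cofibre sequences of families to fibre sequences.

**Lemma 2.** *For $m\ge2$, $K(A[x]/(x^m),(x))\simeq\Sigma\Phi(X_m)$, naturally in $A$ and compatibly with the projections.*

*Proof.* A point of the cyclic bar construction of $\{1,x,x^2,\dots\}$ is a finite subset of $\mathbb T$ labelled by powers of $x$, that is, an effective divisor. The circle acts by rotation. The homeomorphism in (II) is pullback of divisors along $p\colon\mathbb T\to\mathbb T$. Setting $x^m=0$ collapses the divisors having a point of multiplicity at least $m$. Let $B(r)$ be the degree $r$ part of this quotient.

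Lift a divisor of degree $r\ge1$ to a nondecreasing real sequence with $y_{a+r}=y_a+1$. Put $\xi_a=r(y_{a+1}-y_a)$, and let $\theta$ be the mean of the periodic sequence $ry_a-a$. This identifies divisors with pairs $(\theta,\xi)\in\mathbb R\times\Delta(r)$ modulo $(\theta+1,\xi)\sim(\theta,\tau\xi)$. Rotation by $\lambda$ adds $r\lambda$ to $\theta$, and pullback leaves $(\theta,\xi)$ unchanged. A point of multiplicity at least $m$ corresponds to a gap of length at least $m$. Hence
$$B(r)=\mathbb T_+\wedge_{C_r}X_m(r),$$
and collapsing the locus $\theta\in\mathbb Z$ is a map of families $B\to\Sigma X_m$. For any spectrum $N$ with $\mathbb T$-action, restriction followed by this collapse is the Wirthmüller equivalence
$$(N\otimes B(r))^{h\mathbb T}\simeq\Sigma(N\otimes X_m(r))^{hC_r}.\tag{4}$$

By (II), relative THH is $\bigoplus_{r\ge1}T\otimes B(r)$. Faces in $\mathcal X_m$ have dimension at least $r/m-1$, so the connectivity of the summands tends to infinity. The sum is therefore a product, also after taking homotopy orbits. Thus homotopy fixed points and the Tate construction may be computed factorwise. The Tate construction kills the factors with $p\nmid r$, where $C_p$ acts freely away from the base point. Now apply (I), then (3) for $B$, and then (4) with $N=T$ and $N=T^{tC_p}$. ∎

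We next record the coefficient rings
$$P_s=\pi_*T^{hC_{p^s}},\qquad \hat P_s=\pi_*(T^{tC_p})^{hC_{p^s}}.$$
They are $W\Omega$-algebras via $\Gamma$ and $\varphi\Gamma$. By (IV), both $\varphi\colon P_s\to\hat P_s$ and $\mathrm{can}\colon P_{s+1}\to\hat P_s$ are $W\Omega$-linear.

**Lemma 3.** *We have*
$$\hat P_s=\bigoplus_{a\in\mathbb Z}W_{s+1}\Omega\cdot t^a,\qquad P_s=\bigoplus_{a\ge0}W_{s+1}\Omega\cdot\sigma^a\ \oplus\ \bigoplus_{a>0}W_s\Omega\cdot t^a.$$

*Proof.* Homotopy fixed points preserve upper bounds on homotopy. By induction using the square in (IV), the fibres of $\Gamma$ and $\varphi\Gamma$ have no homotopy above degree $\dim A-3$. For $A=\mathbb F_p$, both maps are thus bijective in degrees $\ge0$. Since $\varphi(\sigma)$ is a unit, we may take $\sigma_{s+1}=\Gamma^{-1}(\sigma)$. For general $A$, the map $\varphi\Gamma$ is bijective in high degrees, so it becomes bijective on inverting $\sigma_{s+1}$. This gives $\hat P_s$.

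The formula for $P_0$ is part of (IV). For $s\ge1$, the right map in the square is injective on homotopy, with cokernel $\bigoplus_{a>0}W_s\Omega\cdot t^a$. The ring $P_s$ maps onto this cokernel. So the Mayer–Vietoris sequence gives an exact sequence
$$0\to W_{s+1}\Omega[\sigma_{s+1}]\xrightarrow{\Gamma}P_s\to\bigoplus_{a>0}W_s\Omega\cdot t^a\to0.$$
It remains to show that $\omega t^a=0$ in $P_s$ when $a>0$ and $\omega\in\ker(W\Omega\to W_s\Omega)$. By exactness, $\omega t^a=\Gamma(y)$ for some $y$. Then $\varphi\Gamma(y)$ lies in both $W_{s+1}\Omega[t^{-1}]$ and $W_{s+1}\Omega\cdot t^a$. It is therefore zero, and so is $y$. ∎

For $r=p^sj$, restriction identifies $\pi_*T^{hC_r}$ with $P_s$. Indeed, $j$ is invertible, and $C_r/C_{p^s}$ acts trivially on $P_s$ because the action extends to a connected group. The same applies to $\hat P_s$.

Let $\rho_r\colon\mathbb W\Omega\to\pi_*T^{hC_r}$ be the $j$th projection followed by $W\Omega\to P_s$. Then
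$$\rho_{mk}(V_m\omega)=\operatorname{tr}_{C_k}^{C_{mk}}\rho_k(\omega),\qquad \rho_r(V_m\omega)=0\ \text{ if }m\nmid r.\tag{5}$$
For the first formula, write $m=p^vm'$. By the double coset formula, the transfer is $m'$ times the transfer between the Sylow $p$-subgroups, and so corresponds to $m'V^v$. For the second, either $m'\nmid j$, or $s<v$ and the image of $V^v$ vanishes in $W_{s+1}\Omega$.

## 4. Spherical families

Let $L$ be spherical of slope $m\ge1$. The complex $\mathbb Z\otimes L(r)$ has a single homology group, so it is equivariantly $\Sigma^{2d(r)}\mathbb Z$. Base change along $\mathbb Z\to T_0\to T$ gives an equivalence $T\otimes L(r)\simeq\Sigma^{2d(r)}T$ of $T$-modules with $C_r$-action. Hence $\pi_*E(r)$ is free over $\pi_*T^{hC_r}$ on a class $u(r)$ of degree $2d(r)$, defined over $\mathbb F_p$.

When $j$ is fixed, write $d_s=d(p^sj)$ and $u_s=u(p^sj)$. Note that
$$d_s\le i\iff p^sj\le m(i+1),\qquad d_s=\lfloor d_{s+1}/p\rfloor.\tag{6}$$
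The two sides of (3) show that each of $\varphi(u_s)$ and $\mathrm{can}(u_{s+1})$ is a basis of $\pi_*\hat E(p^sj)$ over $\hat P_s$. For $A=\mathbb F_p$ this ring is $\mathbb Z/p^{s+1}[t^{\pm1}]$. Comparing degrees gives
$$\varphi(u_s)\doteq t^{\,d_{s+1}-d_s}\,\mathrm{can}(u_{s+1}).\tag{7}$$

For $A=\mathbb F_p$, call $\gamma\in\pi_{2i}\Phi(L)$ a **generator** if its component in $\pi_{2i}E(r)$ is $\doteq\sigma^{i-d(r)}u(r)$ whenever $r\le m(i+1)<pr$. We also write $\gamma$ for its image for any $A$.

**Proposition 4.** *The group $\pi_*\Phi(L)$ embeds in $\prod_r\pi_*E(r)$ as a submodule for the action of $\mathbb W\Omega$ through the $\rho_r$. Generators $\gamma^i$ exist in every degree $2i\ge0$. Any choice of them gives an isomorphism, natural in $A$,*
$$\bigoplus_{i\ge0}\mathbb W_{m(i+1)}\Omega_A^{q-2i}\xrightarrow{\ \cong\ }\pi_q\Phi(L),\qquad(\omega_i)\mapsto\sum_i\omega_i\gamma^i.$$

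*Proof.* The map $\varphi-\mathrm{can}$ is a product over $j$, so fix $j$. By Lemma 3, $\pi_*E(p^sj)=\bigoplus_{i\in\mathbb Z}M_s^i$ and $\pi_*\hat E(p^sj)=\bigoplus_{i\in\mathbb Z}\hat M_s^i$, where
$$M_s^i=\begin{cases}W_{s+1}\Omega\cdot\sigma^{i-d_s}u_s&\text{if }d_s\le i,\\ W_s\Omega\cdot t^{d_s-i}u_s&\text{if }d_s>i,\end{cases}\qquad \hat M_s^i=W_{s+1}\Omega\cdot t^{d_s-i}\varphi(u_s).$$
By (III) and (7), both $\varphi$ and $\mathrm{can}$ preserve $i$. In degree $q$, only the finitely many $i$ with $0\le q-2i\le\dim A$ contribute. So we may also fix $i$.

Put $\ell=\ell_j(m(i+1))$, so that $d_s\le i$ exactly when $s<\ell$. Set $M_{-1}^i=\hat M_{-1}^i=0$. Then (III) and (7) show that
$$\varphi\colon M_s^i\xrightarrow{\cong}\hat M_s^i\quad(s<\ell),\qquad \mathrm{can}\colon M_s^i\xrightarrow{\cong}\hat M_{s-1}^i\quad(s\ge\ell).\tag{8}$$
Given elements $y_s\in\hat M_s^i$ and any $x_{\ell-1}\in M_{\ell-1}^i$, the equations
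$$\varphi(x_s)-\mathrm{can}(x_{s+1})=y_s\qquad(s\ge0)$$
therefore have a unique solution: solve downwards with $\varphi$ and upwards with $\mathrm{can}$. So $\varphi-\mathrm{can}$ is surjective, and its kernel projects isomorphically onto $M_{\ell-1}^i\cong W_\ell\Omega$. Taking the product over $j$ and the sum over $i$ proves all the assertions. ∎

**Proposition 5.** *Let $g\colon L\to L'$ be a map of spherical families of slopes $m>n$. Suppose that $L(r)\to L'(r)$ is a homology isomorphism whenever $d(r)=d'(r)$. If $\gamma$ and $\gamma'$ are generators of degree $2i$, then $g(\gamma)=\alpha(m,n,i)\gamma'$ up to a unit of $\mathbb W(\mathbb F_p)$.*

*Proof.* Take $A=\mathbb F_p$ and fix $j$. Primes refer to $L'$. Put $\delta_s=d'_s-d_s\ge0$. We claim that
$$g(u_s)\doteq p^{\delta_0+\dots+\delta_{s-1}}\,t^{\delta_s}u'_s.\tag{9}$$
If $\delta_s=0$, all earlier $\delta_k$ vanish by (6), and (9) follows from the hypothesis. If $\delta_s>0$, then $\mathrm{can}$ is injective in this degree by (8). For $s=0$ this means that both sides vanish. For $s>0$, we use (7) for $L$, then induction, then (7) for $L'$:
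$$\begin{aligned}
\mathrm{can}\,g(u_s)&\doteq t^{d_{s-1}-d_s}\,\varphi\, g(u_{s-1})\\
&\doteq t^{d_{s-1}-d_s}\,p^{\delta_0+\dots+\delta_{s-2}}\,(pt)^{\delta_{s-1}}\,\varphi(u'_{s-1})\\
&\doteq p^{\delta_0+\dots+\delta_{s-1}}\,t^{\delta_s}\,\mathrm{can}(u'_s).
\end{aligned}$$
This proves (9).

Put $\ell=\ell_j(m(i+1))$ and $\ell'=\ell_j(n(i+1))\le\ell$. If $\ell'=0$, the $j$th factor of the target is zero, so assume $\ell'\ge1$. The components of $\gamma$ satisfy $\varphi(\gamma_{s-1})=\mathrm{can}(\gamma_s)$. Descending from $s=\ell-1$, and using (7) and $\mathrm{can}(\sigma)\doteq p\varphi(\sigma)$, we get
$$\gamma_s\doteq p^{\sum_{s<k<\ell}(i-d_k)}\,\sigma^{i-d_s}u_s\qquad(s<\ell).$$
Take $s=\ell'-1$, the component that detects the $j$th factor of the target. By (9) and $\sigma t=p$, we have $g(\gamma_s)\doteq p^\nu\gamma'_s$, where
$$\nu=\sum_{k<\ell'}(d'_k-d_k)+\sum_{\ell'\le k<\ell}(i-d_k)=\#\{(h,k):0\le h<i,\ d_k\le h<d'_k\}.$$
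By (6), this is the number $\nu_j$ in (1). ∎

## 5. Proof of the theorem

Let $A$ be smooth and $m>n\ge2$. Apply $\Phi$ to (2). By Lemma 2, we obtain long exact sequences
$$\cdots\to\pi_q\Phi(Y_m)\to\pi_q\Phi(L_m)\to K_{q+1}(A[x]/(x^m),(x))\to\cdots$$
and maps between them that are zero on the left and $f_*$ on the right.

**The middle terms.** By Lemma 1(a) and (c), Propositions 4 and 5 apply to the $L_m$. Choose generators $\gamma^i_m$ for $L_m$. Inductively rescale $\gamma^i_{m+1}$ by a unit of $\mathbb W(\mathbb F_p)$ so that it maps exactly to $\alpha(m+1,m,i)\gamma_m^i$. Since $\alpha(m,k,i)\alpha(k,n,i)=\alpha(m,n,i)$, the class $\gamma_m^i$ then maps to $\alpha(m,n,i)\gamma_n^i$ for all $m>n$. Proposition 4 identifies the middle terms. The maps between them are $\mathbb W\Omega$-linear, so they equal $\alpha(m,n,i)\cdot\operatorname{res}$.

**The left terms and $V_m$.** Define families $Z(k)=Z_0(mk)$ and $L^\flat(k)=L_m(mk)$, with the actions of $C_k\subset C_{mk}$. The family $L^\flat$ is spherical of slope $1$. Restriction from $C_{mk}$ to $C_k$ takes $\gamma_m^i$ to a generator $\bar\gamma^i$ for $L^\flat$, because
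$$k\le i+1<pk\iff mk\le m(i+1)<pmk.$$

The space $Y_m(mk)$ is induced from the $C_k$-space $Z(k)$, and $Y_m(r)$ is a point if $m\nmid r$. So restriction followed by projection onto the summand $Z_0$ is an equivalence on all terms $E$ and $\hat E$. Its termwise inverse is inclusion followed by transfer. Together with Lemma 1(b), this gives
$$\Phi(Y_m)\simeq\Phi(Z)\simeq\Phi(L^\flat).$$
Proposition 4, with the generators $\bar\gamma^i$, now identifies $\pi_q\Phi(Y_m)$ with $\bigoplus_i\mathbb W_{i+1}\Omega_A^{q-2i}$.

Under this identification, the image of $\omega\bar\gamma^i$ in $\pi_*\Phi(L_m)$ has component zero at each $r$ not divisible by $m$. At $r=mk$, the projection formula shows that its component is
$$\operatorname{tr}_{C_k}^{C_{mk}}\big(\rho_k(\omega)\cdot\bar\gamma^i(k)\big)=\operatorname{tr}_{C_k}^{C_{mk}}\big(\rho_k(\omega)\big)\cdot\gamma_m^i(mk).$$
By (5), these are the components of $V_m(\omega)\gamma_m^i$. Hence the first map of the sequence is $V_m$.

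**The case $n=1$.** The relative K-groups vanish and $V_1$ is the identity. We need only check that $\alpha(m,1,i)\cdot\operatorname{res}\circ V_m=0$. Write $m=p^vm'$, take $j$ divisible by $m'$, and put $\ell=\ell_j(i+1)$. The image of $V^v$ in $W_\ell\Omega$ is zero if $\ell\le v$, and is killed by $p^{\ell-v}$ otherwise. Each $s$ with $v\le s<\ell$ contributes the pair $(p^sj/m-1,\,s)$ to (1). So $\nu_j\ge\ell-v$, as required.

**Regular rings.** All choices were made over $\mathbb F_p$, so the sequences and their maps are natural in the smooth algebra $A$. By Popescu's theorem [P], every regular noetherian $\mathbb F_p$-algebra is the filtered colimit of the smooth $\mathbb F_p$-algebras mapping to it. K-groups and the groups $\mathbb W_N\Omega^q$ commute with filtered colimits, and such colimits are exact. This proves the theorem. ∎

**Remark (choice of generators).** The statement about $f$ amounts to three conditions:
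$$\alpha\operatorname{res}V_m=0,\qquad f_*\varepsilon=\varepsilon\,\alpha\operatorname{res},\qquad \operatorname{im}f_*\subset\operatorname{im}\varepsilon.$$
Here, as in [H2, §5], the $i$th summand of $\varepsilon$ multiplies forms by a generator of the cyclic $\mathbb W(\mathbb F_p)$-module $K_{2i+1}(\mathbb F_p[x]/(x^m),(x))$. Any other generator differs by a unit. Changing generators therefore changes $\alpha$ only by a unit, which is the ambiguity in the statement of [H2, Thm. A].
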